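# First-order model checking of geometric graphs by Fourier–Motzkin elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hliněný, Pokrývka and Roy proved that first-order (FO) model checking is fixed-parameter tractable on restricted circular-arc, circle, permutation, box, disk and polygon-visibility graphs. We give a short, elementary proof of all these results. In each class, adjacency is decided by comparing entries of a few piecewise monotone arrays. Quantifiers over such comparisons are eliminated by comparing every lower bound with every upper bound. The proof uses no model-checking theorem, locality, types or width parameter. For visibility graphs it needs no weak-visibility hypothesis and allows holes.

## 1. The theorem and previous work

Graphs may carry unary labels. Geometric objects are closed and are given by rational coordinates. A family of intervals or arcs is *$k$-fold proper* if no $k+1$ of its members form a strictly nested chain. A vertex of a polygon $W$ is *reflex* if the angle inside $W$ at that vertex exceeds $\pi$. The *visibility graph* of $W$ joins two distinct vertices when the segment between them lies in $W$.

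**Theorem 1.** Deciding whether an $n$-vertex graph $G$ satisfies an FO sentence $\varphi$ is fixed-parameter tractable in $k$ and $|\varphi|$ in each of the following cases.

- **(a)** $G$ is given by a $k$-fold proper family of circular arcs.
- **(b)** $G$ is a circle graph with independence number at most $k$.
- **(c)** $G$ is a permutation graph whose independence number or clique number is at most $k$.
- **(d)** $G$ is given by axis-parallel rectangles whose horizontal projections are $k$-fold proper and which have at most $k$ distinct vertical projections.
- **(e)** $G$ is given by unit disks whose centres lie on at most $k$ horizontal lines.
- **(f)** $G$ is the visibility graph of a given polygon, possibly with holes, with at most $k$ reflex vertices.

After polynomial-time preprocessing, the algorithm takes $h(k,|\varphi|)\cdot n$ steps, where $h$ is computable and comparing two numbers counts as one step.

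This contains the main tractability results of Hliněný, Pokrývka and Roy [1]: Theorems 3.1, 3.3, 3.6, 3.7 and 5.4 and Corollary 3.4, in the arXiv numbering. Their version of (f) requires a polygon without holes that is weakly visible from a convex edge. We do not treat their complementary lower bounds.

### Known proofs

The known proofs all pass through a substantial general algorithm.

1. **Posets.** The proof in [1] interprets each graph in an auxiliary poset of bounded width and calls the algorithm of Gajarský et al. [2]. That algorithm rests on a hierarchy of types and auxiliary digraphs, a locality lemma proved by a delicate induction, and a model-checking game.

2. **Twin-width.** Bonnet, Kim, Thomassé and Watrigant [3] gave a second proof of the poset theorem. Bounding the twin-width is short [3, 4], but one then needs model checking along contraction sequences [3, 5]. This route also reaches larger classes of circle graphs [6] and circular-arc graphs [7]. It covers visibility graphs of simple polygons with bounded independence number [8], and hence (f) without holes.

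3. **Monadic dependence.** Dreier, Mählmann and Toruńczyk [9] recently proved tractability on every monadically dependent class, using merge-width decompositions and a type-counting theorem.

### What is new, and what is borrowed

The contribution is a direct proof of Theorem 1. Section 2 replaces the general algorithms above by one identity, equation (1). Sections 3 and 4 apply it directly to coordinates and slopes, so the poset encodings also disappear. I have not found the case of polygons with holes stated before. We do not recover the full generality of [6–9].

The logical principle has precedents. Simon [10] proved quantifier elimination for linear orders with unary predicates and monotone relations, once all definable sets and monotone relations are named. Fortin [11] proved the three-variable property for such structures by a translation through propositional dynamic logic. Her result could also be used to obtain a cubic-time form of Theorem 2 below. Our version is an explicit linear-time procedure modelled on Fourier–Motzkin elimination. I have not found this principle applied to the theorems of [1] or [2].

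Model checking by quantifier elimination is familiar from sparse graphs [12]. Pointers to the next element of a given type appear in [2]. Agrawal et al. [13] used monotone constraints to guard simple polygons with few reflex vertices.

The only nontrivial result we quote is that a chord diagram of a circle graph, with distinct endpoints, can be computed in polynomial time [14]. It is needed only in (b) and (c), where no representation is supplied, and [1] needs it too.

## 2. Eliminating quantifiers

Write $[n]=\{1,\dots,n\}$, where $n\ge1$. An *array* is a function $f:[n]\to\mathbb R$, given by its list of values. It is *monotone* if it is nondecreasing or nonincreasing. It has *at most $m$ runs* if $[n]$ splits into at most $m$ intervals on each of which $f$ is monotone.

A *comparison formula* is an FO formula whose variables range over $[n]$ and whose atoms are truth values or have the form
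$$x\in S\qquad\text{or}\qquad f(x)\le g(y).$$
Here $S\subseteq[n]$ is a given set, $f$ and $g$ are given arrays, and the variables $x,y$ may coincide. Each atom counts as one symbol. Equality is expressible using the identity array, and strict comparisons using negation.

**Theorem 2.** A comparison sentence $\psi$ whose arrays have at most $m$ runs each can be evaluated in $h(m,|\psi|)\cdot n$ steps, for a computable $h$.

*Proof.* **Make the arrays monotone.** Split each array greedily into longest possible runs, which gives at most $m$ of them. Let $f_i$ agree with $f$ on its $i$th run $I_i$, repeating the run's first value to the left and its last value to the right. Then $f_i$ is monotone. Define $g_j$ and $J_j$ likewise for $g$, and replace $f(x)\le g(y)$ by
$$\bigvee_{i,j}\bigl(x\in I_i\ \wedge\ y\in J_j\ \wedge\ f_i(x)\le g_j(y)\bigr).$$

**Isolate one quantifier.** We remove the quantifiers from the inside out, keeping all arrays monotone. Write $\forall$ as $\neg\exists\neg$. Put the body of an innermost $\exists y$ in disjunctive normal form, and distribute $\exists y$ over the disjunction. It remains to eliminate $\exists y$ from a conjunction of literals.

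Move the literals without $y$ outside the quantifier. Evaluate the literals whose only variable is $y$ at each point of $[n]$, and merge them into a single condition $y\in S$. If there are none, take $S=[n]$.

**Solve for $y$.** Each remaining literal compares some $g(y)$ with some $f(x)$ by one of $\le,<,\ge,>$, where $x$ is another variable. Let $Y_x\subseteq[n]$ be its set of solutions $y$.

Since $g$ is monotone, the sets $Y_x$ are all initial segments or all final segments of $[n]$. Since $f$ is monotone, $Y_1,\dots,Y_n$ increase or decrease under inclusion. So the literal is equivalent to
$$y\le u(x)\qquad\text{or}\qquad \ell(x)\le y,$$
where the array $u(x)=|Y_x|$, respectively $\ell(x)=n+1-|Y_x|$, is monotone. The end of $Y_x$ moves in only one direction, so one sweep computes this array in $O(n)$ steps.

**Eliminate $y$.** Add the constant bounds $1\le y$ and $y\le n$. Let $\mathcal L$ be the set of all lower-bound terms and $\mathcal U$ the set of all upper-bound terms. For $t\in[n+1]$ put
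$$\operatorname{next}(t)=\min\{s\in S\cup\{n+1\}: s\ge t\}.$$
This function is nondecreasing and is computed by one backward scan. For all values of the other variables,
$$\exists y\,\Bigl(y\in S\ \wedge\bigwedge_{a\in\mathcal L}a\le y\ \wedge\bigwedge_{b\in\mathcal U}y\le b\Bigr)
\iff
\bigwedge_{a\in\mathcal L,\ b\in\mathcal U}\operatorname{next}(a)\le b. \tag{1}$$

Indeed, a witness $y$ gives $\operatorname{next}(a)\le y\le b$ for all $a,b$. Conversely, if the right side holds, then $y=\max_{a\in\mathcal L}\operatorname{next}(a)$ satisfies every bound. In particular $y\le n$, so $y\in S$.

A conjunct on the right of (1) with two nonconstant sides has the form $(\operatorname{next}\circ\,\ell)(x)\le u(z)$. It again compares two monotone arrays. Every other conjunct is a unary condition or a truth value. Thus the quantifier is gone, and no new variable has appeared.

Each elimination increases the formula size by a computably bounded amount. It costs $O(n)$ steps per atom processed or created. After the last elimination no variable remains, and we evaluate a Boolean combination of truth values. ∎

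**How this proves Theorem 1.** In each case we number the vertices by $[n]$ and express adjacency of distinct vertices $x,y$ by a comparison formula. Its size and the numbers of runs will be bounded by computable functions of $k$. Its sets and arrays will be computable in polynomial time. We substitute this formula, conjoined with $x\ne y$, for each edge atom of $\varphi$, regard labels as sets, and apply Theorem 2.

## 3. Intersection graphs

**Lemma 3.** A $k$-fold proper family of intervals $[s(x),t(x)]$ can be numbered in polynomial time so that $s$ and $t$ have at most $k$ runs each.

*Proof.* The *height* of an interval is the largest size of a strictly nested chain in which it is outermost. Heights lie in $[k]$ and can be computed in order of increasing length. Sort the intervals by height, and within each height by left endpoint.

If $x<y$ have equal height, then $s(x)\le s(y)$. Also $t(x)\le t(y)$, since otherwise interval $y$ would be strictly contained in interval $x$ and would have smaller height. ∎

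**(a) Circular arcs.** Identify the circle with $\mathbb R/\mathbb Z$. Lift each arc to an interval $[s,t]$ with $0\le s<1$ and $s\le t\le s+1$. Strictly nested lifts give strictly nested arcs, so Lemma 3 applies. All lifts lie in $[0,2)$, so two arcs meet exactly when
$$\bigvee_{e\in\{-1,0,1\}}\bigl(s(x)\le t(y)+e\ \wedge\ s(y)+e\le t(x)\bigr).$$
Adding a constant to an array preserves its runs.

**(b) Circle graphs.** Compute a chord diagram and number its $2n$ endpoints around the circle. Each chord becomes an interval $[s,t]$, and two chords cross exactly when
$$s(x)<s(y)<t(x)<t(y)\quad\text{or}\quad s(y)<s(x)<t(y)<t(x).$$
A nested chain is an independent set, so Lemma 3 applies.

**(c) Permutation graphs.** These are the intersection graphs of segments joining two parallel lines, and are therefore circle graphs. Reversing one line gives the complement, so $\overline G$ is a circle graph too. Compute chord diagrams for both $G$ and $\overline G$. At least one of the resulting interval families is $k$-fold proper. Apply (b) to it, negating the adjacency formula if it represents $\overline G$.

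**(d) Boxes.** Apply Lemma 3 to the horizontal projections $[s,t]$. Let $J_1,J_2,\dots$ be the distinct vertical projections, and let $S_i$ be the set of boxes with projection $J_i$. Two boxes meet exactly when
$$s(x)\le t(y)\ \wedge\ s(y)\le t(x)\ \wedge\bigvee_{J_i\cap J_j\ne\emptyset}(x\in S_i\wedge y\in S_j).$$

**(e) Disks.** Take the diameter to be $1$. Sort the disks by the first coordinate $X$ of their centres. Let $c_1,c_2,\dots$ be the distinct second coordinates, and let $S_i$ be the set of disks at height $c_i$. When $|c_i-c_j|\le1$, put $d_{ij}=\sqrt{1-(c_i-c_j)^2}$. Two disks meet exactly when
$$\bigvee_{|c_i-c_j|\le 1}\bigl(x\in S_i\ \wedge\ y\in S_j\ \wedge\ X(x)\le X(y)+d_{ij}\ \wedge\ X(y)\le X(x)+d_{ij}\bigr).$$
All these arrays are monotone. The square roots are kept symbolically, and each comparison is decided exactly by checking a sign and squaring.

## 4. Visibility graphs

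We prove (f). Visibility between $p$ and $q$ will depend only on which convex pieces contain them and on how the line $pq$ passes a few fixed points. No general-position assumption is made.

**Convex pieces.** We use the standard convex partition (cf. [15]). While the current subdivision of $W$ has an interior angle exceeding $\pi$, extend one of its sides through the angle until it first meets the boundary or an earlier cut. Each cut reduces the number of such angles and adds at most one face. At the end all angles are at most $\pi$. Thus $W$ is the union of at most $k+1$ closed convex polygons $Q_i$ with disjoint interiors. Every cut lies on the line of an edge of $W$, so the construction takes polynomial time.

A nonempty intersection $Q_i\cap Q_j$ with $i\ne j$ is a segment, possibly a single point. Call it a *door*. Let $T$ be the set of endpoints of doors, so $|T|\le k(k+1)$.

**Visibility through doors.** Let $p\ne q$ be vertices of $W$, and let $L$ be the line through them. The set $L\cap W$ is the union of the closed intervals $L\cap Q_i$. The segment $pq$ lies in this union exactly when a chain of successively intersecting intervals joins $p$ to $q$. Hence:

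> $(*)$ $p$ sees $q$ if and only if there are distinct indices $i_0,\dots,i_r$, with $r\ge0$, such that $p\in Q_{i_0}$, $q\in Q_{i_r}$, and $L$ meets $Q_{i_{j-1}}\cap Q_{i_j}$ for $j=1,\dots,r$.

Put $D_s(p,q)=\det(p-s,\,q-s)$. As a function of $s$, this is affine and vanishes exactly on $L$. So $L$ meets a door with endpoints $s,t$ exactly when $D_s(p,q)\,D_t(p,q)\le0$.

Therefore $(*)$ is a Boolean combination, of size computably bounded in $k$, of unary conditions and the signs of $D_s(p,q)$ for $s\in T$.

**Signs are comparisons of slopes.** Write points as $p=(p_1,p_2)$. Apply a shear $p\mapsto(p_1+\lambda p_2,\,p_2)$ so that distinct points among the vertices of $W$, the corners of the pieces and $T$ have distinct first coordinates. Each pair of points excludes at most one value of $\lambda$, so a suitable integer is found in polynomial time. Visibility is unchanged.

For $s\in T$ and a vertex $p$, define
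$$\sigma_s(p)=\frac{p_2-s_2}{p_1-s_1}\quad(p\ne s),\qquad \sigma_s(s)=0.$$
Then, even if $p$ or $q$ equals $s$,
$$D_s(p,q)=(p_1-s_1)\,(q_1-s_1)\,\bigl(\sigma_s(q)-\sigma_s(p)\bigr).$$
The signs of the first two factors are unary conditions. The sign of the third is determined by comparing $\sigma_s(p)$ with $\sigma_s(q)$. So $(*)$ is a comparison formula in the arrays $\sigma_s$.

**Slopes have few runs.** No piece has a vertical side, so its boundary consists of a lower and an upper chain. These are the graphs of a convex and a concave function. Assign each vertex of $W$ to one chain containing it. Number the vertices chain by chain, from left to right within each chain.

Fix $s\in T$ and a lower chain, the graph of a convex function $F$. For points of the chain with $p_1>s_1$, the condition $\sigma_s(p)\le c$ reads
$$F(p_1)-s_2-c\,(p_1-s_1)\le0 .$$
By convexity, this defines an interval of values of $p_1$. A sequence whose sublevel sets are all intervals is nonincreasing up to a minimum and nondecreasing afterwards. So this part of the chain contributes at most two runs.

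For $p_1<s_1$, the same inequality expresses $\sigma_s(p)\ge c$, which again gives at most two runs. The point $s$ itself, if present, contributes one more. Upper chains are handled by reflection in a horizontal line.

There are at most $2(k+1)$ chains, so each $\sigma_s$ has at most $10(k+1)$ runs. This proves (f) and completes the proof of Theorem 1. ∎

## 5. Remark: the poset theorem also follows

We did not use the theorem of [2], that FO model checking of posets is fixed-parameter tractable in the width and the formula size. It too follows at once from Theorem 2.

By Dilworth's theorem and bipartite matching, a poset $(P,\preceq)$ of width $w$ can be split in polynomial time into chains $C_1,\dots,C_w$. Number the elements chain by chain, upwards, and put
$$r_j(x)=|\{z\in C_j: z\preceq x\}|.$$
Each $r_j$ is nondecreasing along every chain, so it has at most $w$ runs. Now $x\preceq y$ holds exactly when the down-set of $x$ is contained in that of $y$. Each down-set meets $C_j$ in an initial segment, so
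$$x\preceq y\iff\bigwedge_{j=1}^{w} r_j(x)\le r_j(y),$$
and Theorem 2 applies.
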